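\documentclass[11pt]{article}
\usepackage[textwidth=15.2cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\mN}{\mathcal N}
\newcommand{\mT}{\mathcal T}
\newcommand{\sF}{\slashed F}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\lb}[2]{[\![#1,#2]\!]}
\newcommand{\Hs}{H_{\rm sym}}
\newcommand{\Qs}{Q_{\rm sym}}

\title{\bf Matrix models for M-theory pp-waves\\ with arbitrary polynomial flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shimada showed that the $\beta$-deformed matrix model regularises the supermembrane on a six-parameter family of pp-waves with linear flux. This correspondence is extended to every pp-wave of eleven-dimensional supergravity with flat transverse space whose metric and flux are polynomial in the transverse coordinates, with arbitrary dependence on lightcone time. For each such background an explicit matrix Hamiltonian is constructed in which every Killing spinor gives an exactly conserved quantum supercharge at finite $N$. The symmetrised trace has to be corrected, and the correction is found in closed form. The fields are those of the usual matrix model, except for backgrounds with exactly two dynamical supersymmetries of equal chirality, where one gauge-singlet fermionic oscillator is added. It decouples at large $N$. Conversely, a single dynamical supercharge is shown to imply all the supergravity equations. In the absence of mass terms, backgrounds with two chiral supersymmetries are equivalent to divergence-free holomorphic Poisson brackets on $\mathbb C^4$. The supersymmetric $\beta$-deformation is one example, and an elliptic deformation is another.
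\end{abstract}

\section{Introduction}

The matrix model of M-theory \cite{dWHN,BFSS} regularises the lightcone supermembrane on flat spacetime without breaking any of its supersymmetries. One would like to know on which curved backgrounds the same can be done. The difficulty is that functions of the membrane coordinates must be turned into functions of non-commuting matrices. All orderings have the same formal continuum limit, but a generic one destroys supersymmetry.

The natural place to study this question is the class of pp-waves \cite{Hull}. For constant flux it is well understood, through the model of \cite{BMN}, its membrane derivation \cite{DSV,SY}, and its less supersymmetric \cite{CLP,Bonelli,Iizuka,Michelson} and time-dependent \cite{SakY} relatives. No ordering problem arises there. Shimada \cite{Shimada} went beyond constant flux. He found that the $\beta$-deformed matrix model, with $\beta N$ fixed, regularises the supermembrane on a six-parameter family of pp-waves with linear flux. He asked for a generalisation to higher polynomials, and for a reason why the deformation solves the supergravity equations.

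The closest later work is that of Kim, Kim, Park and Plefka \cite{KKPP}. They treated the pp-waves determined by a holomorphic superpotential on $\mathbb C^3$, which have four dynamical and four kinematical supersymmetries. Their models are reductions of four-dimensional gauge theories, and this structure settles the ordering. The models recently proposed by Lee \cite{Lee} for backgrounds with conical transverse spaces also descend from four dimensions. To our knowledge, no construction has been available for a general pp-wave.

In this paper we give one. We take an arbitrary polynomial pp-wave with flat transverse space, and construct a matrix model which realises \emph{all} of its Killing spinors exactly at finite $N$. No holomorphy, homogeneity or time independence is assumed. The gain in generality is large. Among homogeneous linear fluxes, \cite{Shimada} has three supersymmetric parameters and \cite{KKPP} has $20$, while the present construction has at least $189$ (all counted before dividing by rotations). At high degree $d$ the last two numbers grow as $d^2$ and $d^6$.

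We also show that one dynamical supersymmetry forces the supergravity equations. For the class containing the supersymmetric $\beta$-deformation, the non-linear condition on the background is the Jacobi identity of a Poisson bracket. This answers Shimada's second question in the supersymmetric case.

Several ingredients are borrowed. The symmetrised trace is the known prescription at linear order in the background \cite{TvR}. That a Killing spinor generates a symmetry of itself and of the background, and that it constrains the field equations, are general facts of eleven-dimensional supergravity \cite{GP,FMP}. We derive the versions we need directly. Supersymmetric type IIB pp-waves with non-constant flux were studied in \cite{MM,Kim}.

Section \ref{SModel} defines the model and states the result. In section \ref{SCharges} we compute the square of a supercharge, isolate the one term that is sensitive to ordering, and derive the supergravity equations. Section \ref{SOrdering} deals with this term and completes the proof. Section \ref{SMassless} describes explicit families, and section \ref{SConclusion} contains some discussion. Spinor identities and a classification argument are given in two appendices.

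\section{Model}
\label{SModel}

\subsection{Background and membrane}

We write $t=x^+$ and consider
\begin{equation}
ds^2=-2\,dt\,dx^--2U\,dt^2+dx^idx^i,\qquad F_{(4)}=dt\wedge\Theta,\qquad \Theta=dA .
\label{bkg}
\end{equation}
Here $i=1,\dots,9$, and $d$ acts on the $x^i$. The function $U$ and the two-form $A$ are real polynomials in $x$, with coefficients smooth in $t\in\mathbb R$. The supergravity equations are
\begin{equation}
\p_i\Theta_{ijk}=0,\qquad \p_i\p_iU=\tfrac1{12}\Theta_{ijk}\Theta_{ijk}.
\label{eom}
\end{equation}
We use real symmetric $16\times16$ gamma matrices and set $M=\frac1{24}\Theta_{ijk}\g_{ijk}$. A Killing spinor is a pair $s=(\e(t),\eta(t,x))$ of real $SO(9)$ spinors satisfying
\begin{align}
\dot\e&=-\tfrac13M\e,\label{K1}\\
\p_i\eta&=\left(M\g_i+\tfrac13\g_iM\right)\e,\label{K2}\\
\p_t\eta&=M\eta+\p_iU\,\g_i\e .\label{K3}
\end{align}
These are equations (2.11)--(2.16) of \cite{OS}, with $\theta=-4M$, $H=-2U$, $\varepsilon_-=\e$ and $\varepsilon_+=-\eta/\sqrt2$. See also \cite{GH}.

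A Killing spinor is called kinematical if $\e=0$. We denote by $E(t)$ the space of all the $\e(t)$. Its dimension $\mN$ is the number of dynamical supersymmetries. Since $M$ is antisymmetric, inner products of the $\e$'s are constant. We write $\e^2=\e^T\e$, also for complex combinations.

We set the tension, the momentum $-P_-$ and the parameter area of the membrane to one. Let $\av{\ }$ be the integral over the membrane and $\lb{\ }{\ }$ the Lie bracket of functions on it. With $F_{ij}=\lb{X^i}{X^j}$, $\sF=\frac12\g_{ij}F_{ij}$ and $\slashed P=\g_iP_i$, the flat Hamiltonian and supercharge are
\begin{equation}
H_0=\av{\tfrac12P_iP_i+\tfrac14F_{ij}F_{ij}+\tfrac i2\psi^T\g_i\lb{X^i}{\psi}},\qquad
Q_0=\av{\psi^T(\slashed P+\sF)\e}.
\end{equation}
On the background (\ref{bkg}) they become
\begin{equation}
H=H_0+\av{U+\tfrac12A_{ij}F_{ij}+\tfrac i2\psi^TM\psi},\qquad Q=Q_0+\av{\psi^T\eta}.
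\label{membrane}
\end{equation}
This Hamiltonian is derived in \cite{Shimada,KKPP} for static backgrounds, and we use the same expression in general. We shall see that its supersymmetry conditions are exactly (\ref{K1})--(\ref{K3}).

\subsection{Symmetrised ordering}

In the regularised theory $X^i$, $P_i$ and $\psi$ are hermitian $N\times N$ matrices, and
\begin{equation}
\av Y=\frac1N{\rm Tr}\,Y,\qquad \lb Y{Y'}=-\frac i\nu[Y,Y'],\qquad \nu=\frac1{2\pi N}.
\end{equation}
Their components, in a basis orthonormal for $\av{YY'}$, obey $[X,P]=i$ and $\{\psi,\psi\}=1$. All operator identities below are understood on $U(N)$-invariant Schwartz wave functions, where $Q_0^2=\e^2H_0$ \cite{dWHN}.

To a polynomial $f(x)$ we associate a symmetrised matrix $\hat f$, and a linear operator $S_f$ acting on matrices. For $f=(k\cdot x)^p$ and $K=k\cdot X$ they are
\begin{equation}
\hat f=K^p,\qquad S_fY=\frac1{p+1}\sum_{r=0}^pK^rYK^{p-r},
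\end{equation}
and they are extended by linearity. The operator $S_f$ is symmetric. If $\ell$ is affine, that is of degree at most one, then
\begin{equation}
\delta\hat f=S_{\p_if}\,\delta X^i,\qquad S_f\hat\ell=\widehat{f\ell},\qquad
\langle\hat f\hat\ell\rangle=\langle\widehat{f\ell}\rangle,\qquad [X^i,\widehat{\p_if}]=0 .
\label{symrules}
\end{equation}
Each of these is immediate for $f=(k\cdot x)^p$. The last one implies that $\langle F_{ij}\hat a_{ij}\rangle=0$ whenever the two-form $a$ is exact.

The symmetrised version of (\ref{membrane}) is
\begin{equation}
\Hs=H_0+\av{\hat U+\tfrac12\hat A_{ij}F_{ij}+\tfrac i2\psi^TS_M\psi},\qquad
\Qs(s)=Q_0+\av{\psi^T\hat\eta}.
\end{equation}
It is not supersymmetric in general. The failure is measured by the \emph{ordering term}
\begin{equation}
\Delta=\tfrac12\av{\hat\eta^T\hat\eta-\widehat{\eta^T\eta}}.
\label{Delta}
\end{equation}
By (\ref{symrules}), $\eta$ may be replaced here by its part of degree at least two in $x$, which we call $\zeta$. By (\ref{K2}), $\zeta$ is determined linearly by $\e$. Thus $\Delta=\Delta(\e)$ is a quadratic form on $E$.

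\subsection{Main result}

To each Killing spinor we associate
\begin{equation}
v_i=\e^T\g_i\eta,\qquad \Sigma=-\tfrac14\g_{kl}\,\p_kv_l,\qquad \phi=\tfrac12\eta^T\eta-\e^2U .
\end{equation}
We shall see that $v$ and $\phi$ are affine in $x$. Hence
\begin{equation}
J(s)=\av{\hat v_iP_i+\tfrac i2\psi^T\Sigma\psi+\hat\phi}
\end{equation}
has no ordering ambiguity. It generates a rotation, a translation and a Galilean boost.

We call the background \emph{chiral} if $\Theta$ depends on $x$, $\mN\ge2$, and there is a unit vector $n$ with $\slashed n\e=\e$ for all $\e\in E$.

\medskip\noindent{\bf Result.} {\it For every background (\ref{bkg}) there are a Hamiltonian $H$ and supercharges $Q(s)$, linear in $s$, which are hermitian, $U(N)$-invariant and polynomial, and which reduce to (\ref{membrane}) in the continuum limit. For every Killing spinor $s$ they satisfy the operator identities
\begin{equation}
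\p_tQ(s)+i[H,Q(s)]=0,\qquad Q(s)^2=\e^2H+J(s).
\label{main}
\end{equation}
They are given as follows.
\begin{itemize}
\item[(I)] If the background is not chiral, then $Q=\Qs$ and $H=\Hs+\Delta(\e)$ for any unit $\e\in E$. The choice of $\e$ does not matter. For $\mN=0$, $H=\Hs$.
\item[(II)] If it is chiral with $\mN=2$, one gauge-singlet fermionic oscillator is added, and $Q$ and $H$ are (\ref{QII}) and (\ref{HII}).
\item[(III)] If it is chiral with $\mN\ge3$, then $\mN\le4$ and the flux is affine in $x$. Its linear part is unique up to rotations and a scale $\alpha$. The supercharge is (\ref{QIII}), and $H=Q(s)^2-J(s)$ for any $s$ with $\e^2=1$.
\end{itemize}
Cases (I) and (II) hold for all $N$, and case (III) for all $N\ge|\alpha|/4\pi$.}

\section{Supercharges and D=11 SUGRA background}
\label{SCharges}

In this section we reduce the result to a question about $\Delta$. We never assume the field equations (\ref{eom}). They will be obtained as a consequence in subsection \ref{SSeom}.

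\subsection{Symmetry generated by a Killing spinor}
\label{SSflow}

Define the $16\times16$ matrix $T=\p_i\eta\,(\g_i\e)^T$ and the two-form $a_{ij}=\eta^T\g_{ij}\e$. Equation (\ref{K2}) alone implies
\begin{equation}
\p_kv_l=-\p_lv_k,\qquad T-T^T=\e^2M+\Sigma,\qquad da=\e^2\,\Theta ,
\label{three}
\end{equation}
as is shown in appendix \ref{ASpinor}. The first identity gives $v=\Omega x+b$ with $\Omega$ antisymmetric. From (\ref{K1})--(\ref{K3}),
\begin{equation}
\p_tv_i=\e^T\left(\tfrac13M\g_i+\g_iM\right)\eta+\e^2\p_iU=-\p_i\phi .
\end{equation}
The right-hand side is a gradient, so $\dot\Omega=0$. Hence $\p_i\phi=-\dot b_i$, and $\phi$ is affine.

Now take $\e^2=1$ and put $n_i=\e^T\g_i\e$. From (\ref{K2}) and (\ref{fierz}),
\[
T\e=M\e+\tfrac13\slashed nM\e,\qquad
T^T\e=-\tfrac23\g_i\e\,\e^T\g_iM\e=-\tfrac13(1-\slashed n)M\e .
\]
The second identity in (\ref{three}) then gives $\Sigma\e=\frac13M\e$. Applied to $\eta$, the same identity gives $M\eta=v_i\p_i\eta-\Sigma\eta-\frac12\p_i(\eta^T\eta)\g_i\e$. Thus (\ref{K1}) and (\ref{K3}) can be written as
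\begin{equation}
\dot\e=-\Sigma\e,\qquad (\p_t-v_i\p_i)\eta=-\Sigma\eta+\dot b_i\g_i\e .
\label{invariance}
\end{equation}

These equations have a geometrical meaning. The flow of $\p_t-v_i\p_i$ is of the form $(t,x)\mapsto(t+\tau,\,e^{-\tau\Omega}x+y(t))$. We let it act on spinors by $e^{-\tau\Sigma}$, and accompany it by the shifts $\eta\to\eta-\dot y_i\g_i\e$ and $\p_iU\to\p_iU-\ddot y_i$. Substitution shows that (\ref{K1})--(\ref{K3}) are covariant under any such transformation. We call this one the \emph{flow of $s$}.

Equation (\ref{invariance}) says that $s$ is invariant under its own flow. Since $s$ determines $M$ through (\ref{three}) and $\p_iU$ through (\ref{K3}), these are invariant too. The flow therefore maps Killing spinors to Killing spinors, and $E(t)$ to $E(t+\tau)$. In particular, the division into the cases (I)--(III) does not depend on $t$.

In the matrix model the flow is generated by $J(s)$:
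\[
i[J,X^i]=\hat v_i,\qquad i[J,P_i]=\Omega_{ij}P_j+\dot b_i,\qquad i[J,\psi]=\Sigma\psi .
\]
We have $i[J,\sF]=[\Sigma,\sF]$, and (\ref{symrules}) gives $i[J,\hat\eta]=\widehat{v_i\p_i\eta}$. Together with (\ref{invariance}) this yields, at every $N$,
\begin{equation}
\p_t\Qs(s)=i[J(s),\Qs(s)]\qquad(\e^2=1).
\label{covQ}
\end{equation}

\subsection{Square of the supercharge}
\label{SSsquare}

Let $\chi(X)$ be any spinor of matrices. The canonical commutation relations give
\begin{equation}
\left(Q_0+\langle\psi^T\chi\rangle\right)^2=\e^2H_0+
\av{(\e^T\g_i\chi)P_i+(\sF\e)^T\chi+\tfrac12\chi^T\chi+\tfrac i2\psi^T(\mT-\mT^T)\psi}.
\label{square}
\end{equation}
Here the term containing $P$ is Weyl ordered, and $\mT\psi$ is the variation of $\chi$ under $\delta X^i=\e^T\g_i\psi$.

We apply this to $\chi=\hat\eta$. Then $\mT=S_T$, so (\ref{three}) gives $\mT-\mT^T=\e^2S_M+\Sigma$. The second term in the bracket is $\frac12\langle F_{ij}\hat a_{ij}\rangle=\frac12\e^2\langle F_{ij}\hat A_{ij}\rangle$, because $a-\e^2A$ is exact. The third is $\langle\e^2\hat U+\hat\phi\rangle+\Delta$. Hence
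\begin{equation}
\Qs(s)^2=\e^2\Hs+J(s)+\Delta(\e).
\label{Qsymsq}
\end{equation}

We can now formulate a criterion. Let $Q(s)=\Qs(s)+\delta Q(\e)$, with $\delta Q$ linear in $\e$, and suppose that
\begin{itemize}
\item[(a)] for each $s$ with $\e^2=1$, $\delta Q(\e)$ is invariant under the flow of $s$;
\item[(b)] $Q(s)^2-J(s)=\e^2H$, with $H$ independent of $s$.
\end{itemize}
Then (\ref{covQ}) holds for $Q$, and for $\e^2=1$,
\[
\p_tQ+i[H,Q]=\p_tQ+i[Q^2-J,Q]=0 .
\]
If $\mN\geq1$ such $s$ span all Killing spinors, including the kinematical ones, so (\ref{main}) follows. For $\mN\ge2$, condition (b) is equivalent to $Q(s)^2=J(s)$ for all complex $s$ with $\e^2=0$.

If $\mN=0$, every Killing spinor has $\eta=\eta(t)$ and $\dot\eta=M\eta$. Then directly $\p_t\Qs+i[\Hs,\Qs]=\langle\psi^T(\dot\eta-\hat M\eta)\rangle=0$.

The same calculation applies to the classical membrane, where $\Delta=0$. So (\ref{main}) is the algebra of the membrane itself.

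\subsection{Non-constant part of the flux}
\label{SSnonconst}

We work at a fixed time and put $M'(x)=M(x)-M(0)$. Let $\tilde E$ be the space of real spinors $\e$ such that
\begin{equation}
M'\e=0,\qquad M'\g_i\e=\p_i\zeta
\label{Etilde}
\end{equation}
for some $\zeta(x)$ with $\zeta(0)=0$. By (\ref{K1}), $M\e$ is independent of $x$ for $\e\in E$. Hence $E\subset\tilde E$, with the same $\zeta$ as before, and $\Delta$ extends to $\tilde E$.

For $\e\in\tilde E$ the triple $(M',\e,\zeta)$ solves (\ref{K2}), so (\ref{three}) applies to it. The vector $\e^T\g_i\zeta$ is then affine. It also vanishes to second order at the origin, so it is zero. With $T'=\p_i\zeta(\g_i\e)^T$ we obtain
\begin{equation}
\e^T\g_i\zeta=0,\qquad \e^2M'=T'-T'^T,\qquad \g_i\p_i\zeta=-3M'\e=0 .
\label{zeta}
\end{equation}

Let $\e^2=1$, and let $S_\pm$ be the eigenspaces of $\slashed n$, where $n_i=\e^T\g_i\e$. The spinors $\g_i\e$ span $\mathbb R\e\oplus S_-$. Therefore $\zeta$ lies in $S_+$ and is orthogonal to $\e$. Also $T'\e=n_i\p_i\zeta=M'\e=0$. So $T'$ annihilates $S_+$ and maps $S_-$ to $S_+$, and consequently
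\begin{equation}
\slashed nM'=-M'\slashed n .
\label{odd}
\end{equation}

\subsection{Equations of motion}
\label{SSeom}

Let $U$ and $A$ be arbitrary polynomials. Suppose that the membrane Hamiltonian (\ref{membrane}) conserves one charge of the form (\ref{membrane}), with $\e(t)\neq0$. We show that (\ref{eom}) follows.

Consider the terms of $dQ/dt$ linear in $\psi$, on configurations with $P$ constant along the membrane. At a given point, $X$, $P$ and the two tangent vectors can be chosen freely. The terms without $P$ or $F$ give (\ref{K3}). The terms linear in $P$ give $\p_i\eta=M\g_i\e-\g_i\dot\e$. Using this and (\ref{Mgamma}), the coefficient of $\frac12F_{ij}$ is
\[
\g_{ij}\dot\e-M\g_{ij}\e-\g_i\p_j\eta+\g_j\p_i\eta-\Theta_{ijk}\g_k\e=\g_{ij}(3\dot\e+M\e).
\]
Hence (\ref{K1}) and (\ref{K2}) hold as well, and we may normalise $\e^2=1$.

By (\ref{zeta}), $\zeta$ solves the Dirac equation, so it is harmonic. Therefore
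\begin{equation}
\g_k\p_kM=\p_i(\g_k\p_k\zeta)(\g_i\e)^T-\e\,\p_i\p_i\zeta^T=0 .
\end{equation}
The two-form part of this equation is the first equation in (\ref{eom}). Next we apply $\g_j\p_j$ to (\ref{K3}). Since (\ref{K2}) implies $\g_j\p_j\eta=0$, we get
\[
\p_j\p_jU\,\e=-\g_jM\p_j\eta=(M^2-\g_jM^2\g_j)\e .
\]
The matrix $M^2$ is the sum of the scalar $-\frac1{96}\Theta_{ijk}\Theta_{ijk}$ and a four-form. By (\ref{contract}) the four-form drops out and the scalar is multiplied by $-8$. This is the second equation in (\ref{eom}), including the coefficient $\frac1{12}$.

\section{Ordering term}
\label{SOrdering}

It remains to satisfy conditions (a) and (b) in each of the three cases.

\subsection{Non-chiral backgrounds}

We claim that $\Delta(\e)$ is proportional to $\e^2$ on $\tilde E$, unless all of $\tilde E$ has the same chirality. By (\ref{Qsymsq}), this proves case (I) with $\delta Q=0$. (For $\mN=1$ or constant flux, the proportionality on $E$ is trivial.)

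Let $L\subset\mathbb R^9$ be the span of the vectors $n_i(\e)=\e^T\g_i\e$ with $\e\in\tilde E$. By polarisation it contains $\e^T\g_i\e'$ for all $\e,\e'\in\tilde E$. If $u\in L$ is a unit vector, $\slashed u$ anticommutes with $M'$ by (\ref{odd}). Hence
\[
M'\slashed u\e=0,\qquad M'\g_i\slashed u\e=\slashed uM'\g_i\e=\p_i(\slashed u\zeta).
\]
So $\slashed u\e$ belongs to $\tilde E$, and its partner is $\slashed u\zeta$. As $\slashed u$ is orthogonal, $\Delta(\slashed u\e)=\Delta(\e)$.

Suppose that for some value of $X$ the real quadratic form $\Delta$ is not proportional to $\e^2$. Write $\tilde E=E_1\oplus E_2$, where $E_1$ is an eigenspace and $E_2\ne0$ is its orthogonal complement. Both are preserved by every $\slashed u$ with $u\in L$.

Take unit spinors $\e_1\in E_1$ and $\e_2\in E_2$. The vector $\e_1^T\g_i\e_2$ lies in $L$ and is orthogonal to $L$, so it vanishes. It follows that
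\[
n\left(\frac{\e_1+\e_2}{\sqrt2}\right)=\frac{n(\e_1)+n(\e_2)}2 .
\]
All three values of $n$ are unit vectors, so $n(\e_1)=n(\e_2)$. Since $\e_1$ and $\e_2$ were arbitrary, one vector $n$ satisfies $\slashed n\e=\e$ on the whole of $\tilde E$. This proves the claim.

The correction is also unique. If $\Hs+V(X)$ conserves $\Qs(s)$ for some $s$ with $\e^2=1$, then $V-\Delta(\e)$ commutes with $\Qs(s)$, and is therefore independent of $X$.

\subsection{Two chiral supersymmetries}

Let $s_1,s_2$ be Killing spinors whose $\e_1,\e_2$ are orthonormal. For $\e=c_a\e_a$ we write
\[
\Delta(\e)=\Delta_0\,c_ac_a+D_{ab}c_ac_b ,
\]
with $D$ symmetric and traceless.

The key fact is that $D_{11}+iD_{12}=\frac12\Delta(\e_1+i\e_2)$ is holomorphic. For $\e=\e_1+i\e_2$, (\ref{zeta}) gives $T'=T'^T$. But $T'$ maps $S_-$ to $S_+$ and annihilates $S_+$, so
\begin{equation}
\p_i\zeta\,(\g_i\e)^T=0 .
\label{holo}
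\end{equation}
Hence $\hat\zeta$ and $\widehat{\zeta^T\zeta}$ are unchanged under $\delta X^i=\e^T\g_i\psi$, and
\begin{equation}
[\Qs(s_1+is_2),\,D_{11}+iD_{12}]=0 .
\label{closed}
\end{equation}

We introduce two hermitian singlet fermions with $\{\lambda_a,\lambda_b\}=\delta_{ab}$, and define
\begin{equation}
Q(s)=\Qs(s)+\lambda_a\left(\nu\,\delta_{ab}-\nu^{-1}D_{ab}\right)c_b .
\label{QII}
\end{equation}
This is a Fermi multiplet in the sense of \cite{Witten}. The square of the new term is
\[
\tfrac12\nu^2c_ac_a-D_{ab}c_ac_b+\tfrac12\nu^{-2}(D_{11}^2+D_{12}^2)\,c_ac_a ,
\]
which cancels the traceless part of $\Delta$.

The anticommutator of the new term with $\Qs$ is $\nu^{-1}\lambda_a[\Qs(s),D_{ab}c_b]$. This is a quadratic form in $c$ with hermitian coefficients. At $c=(1,i)$ both components of $D_{ab}c_b$ are multiples of $D_{11}+iD_{12}$, so the form vanishes there by (\ref{closed}). It is therefore proportional to $c_ac_a$. Thus (b) holds, with
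\begin{equation}
H=\Hs+\Delta_0+\frac{\nu^2}2+\frac{D_{11}^2+D_{12}^2}{2\nu^2}+\frac1\nu\lambda_a[\Qs(s_1),D_{a1}] .
\label{HII}
\end{equation}

For (a), recall that the flow of $s$ carries $\e(t)$ to $\e(t+\tau)$, and the plane $E(t)$ isometrically to $E(t+\tau)$. By continuity it carries each $\e_a(t)$ to $\e_a(t+\tau)$. Hence every $D_{ab}$ is invariant, and (a) holds with the $\lambda_a$ inert. This proves case (II).

The oscillator has a price. Since $\{Q(s_1+is_2),\lambda_1-i\lambda_2\}=2\nu$, no normalisable state is annihilated by both supercharges at finite $N$. In subsection \ref{SSPoisson} we give a condition under which the oscillator can be omitted.

\subsection{More than two chiral supersymmetries}

This case is very rigid. Take $n$ along $x^9$, and choose orthonormal $\e_1,\e_2,\e_3\in E$. Let $W\subset S_+$ be the span of all $M'(x)S_-$, and let $\Pi$ be the orthogonal projector onto it. By (\ref{Etilde}), $W$ is orthogonal to $E$.

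In appendix \ref{AChiral} we prove that $W$ is four-dimensional, so that $\mN\leq4$, and we derive the following normal form. There are orthonormal quaternionic coordinates $(u,u')$ on $\mathbb R^8$, two orthonormal bases $w_m$ and $w_m'$ of $W$, and a real number $\alpha$, such that
\begin{equation}
w_m^T\zeta_a=\alpha\,B^m_{a,ij}\,u^iu'^j,\qquad
w_m'^T\sF\e_a=B^m_{a,ij}F_{ij},\qquad
B^m_{a,ij}u^iu'^j=e_a\cdot(\bar u\,e_mu').
\label{normal}
\end{equation}
Here $e_1,e_2,e_3$ are the imaginary units, $e_4=1$, and the dot is the Euclidean product. The index $i$ runs over the four components of $u$, and $j$ over those of $u'$. The number $|\alpha|$ is fixed by the norm of $\p_iM$, so it is constant in time by subsection \ref{SSflow}.

We now rescale four of the commutators in the supercharge:
\begin{equation}
Q(s)=\Qs(s)+(\kappa-1)\av{\psi^T\Pi\sF\e},\qquad \kappa=\sqrt{1-\alpha^2\nu^2/4}.
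\label{QIII}
\end{equation}
Condition (a) holds because $\Pi$ is defined covariantly by the background.

For (b) we use (\ref{square}). Since $\Pi\e=\Pi\g_i\e=0$, there is no new term containing $P$. By (\ref{fierz}), the new part of $\mT$ is
\[
-(\kappa-1)\,\Pi\g_{ij}\e\,(\g_i\e)^T\lb{X^j}{\,\cdot\,}=\tfrac12(\kappa-1)\,\e^2\,\Pi\g_j(1-\g_9)\lb{X^j}{\,\cdot\,}.
\]
Hence, for a complex $s$ with $\e^2=0$,
\begin{equation}
Q(s)^2-J(s)=\Delta(\e)+\tfrac12(\kappa^2-1)\av{(\Pi\sF\e)^T\Pi\sF\e}+(\kappa-1)\av{(\Pi\sF\e)^T\hat\eta}.
\label{rest}
\end{equation}
We must show that this vanishes, and may take $\e=\e_1+i\e_2$. Put $B^m=B^m_1+iB^m_2$, and let $\eta_1$ be the part of $\eta$ linear in $x$. Since $\phi=\frac12\eta^T\eta$ is affine,
\begin{equation}
\zeta^T\zeta=0,\qquad \zeta^T\eta_1=0 .
\label{null}
\end{equation}

Consider the first two terms of (\ref{rest}). The tensor $C_{ijkl}=B^m_{ij}B^m_{kl}$ is symmetric under $(ij)\leftrightarrow(kl)$. By (\ref{null}) it is therefore antisymmetric in $i,k$. The alternating words $X^iX^jX^kX^l$ and $X^jX^iX^lX^k$ then cancel each other under the trace. With $Y=C_{ijkl}\langle X^iX^jX^lX^k+X^jX^iX^kX^l\rangle$, we are left with
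\[
\Delta(\e)=\tfrac18\alpha^2Y,\qquad \av{(\Pi\sF\e)^T\Pi\sF\e}=\nu^{-2}Y .
\]
So the first two terms cancel, by the choice of $\kappa$.

For the last term we treat each degree of $\eta$ separately. The constant part gives the trace of a commutator. For the quadratic part, the last identity in (\ref{three}), applied to $(M',\e,\zeta)$ with $\e^2=0$, gives
\begin{equation}
\langle(\sF\e)^T\hat\zeta\rangle=0 .
\label{myers0}
\end{equation}
For the linear part it suffices to show that $\Pi\eta_1=y_i\p_i\zeta$ for a constant complex vector $y$. Its contribution is then the variation of (\ref{myers0}) under a translation of $X$.

To see this, represent quaternions by $2\times2$ matrices, with $e_a=-i\sigma_a$. Then $B^m_{ij}u^iu'^j=i\,z\,e_mz'$, where $z$ is the second row of $\bar u$ and $z'$ is the first column of $u'$. The four entries of $z$ and $z'$ are complex coordinates on $\mathbb R^8$. Define the column $z_\perp=(z_2,-z_1)^T$ and the row $z'_\perp=(z'_2,-z'_1)$. The Fierz identity for the Pauli matrices gives $\sum_m(w_m^T\zeta)e_m\propto z_\perp z'_\perp$.

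The second equation in (\ref{null}) reads $z\,\ell\,z'=0$, where $\ell=\sum_m(w_m^T\eta_1)e_m$ is linear in the coordinates. Its terms in $\bar z$, $\bar z'$ and $x^9$ must vanish. Its part linear in $z$ is annihilated by $z$ from the left, and its part linear in $z'$ is annihilated by $z'$ from the right. So $\ell=z_\perp r+r'z'_\perp$, with a constant row $r$ and a constant column $r'$. This is a directional derivative of $z_\perp z'_\perp$, as required. This proves case (III).

\subsection{Continuum limit}

We understand the continuum limit as in \cite{dWHN,Shimada}. The matrices approximate fixed smooth functions on the membrane. Their products, brackets and normalised traces tend to those of the functions, and each commutator is $O(\nu)$. Then $\Hs$ and $\Qs$ tend to (\ref{membrane}) term by term.

The ordering term vanishes for commuting matrices. It can therefore be written as $\langle[X^i,X^j]\hat h_{ij}\rangle$ plus single traces with two commutators. Reversing the order of every word leaves $\Delta$ unchanged, but changes the sign of the first expression. Averaging over this reversal, we see that $\Delta$ is a sum of traces with two commutators. Hence $\Delta$ and its variation along $\psi$ are $O(N^{-2})$.

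The corrections in cases (I) and (III) are thus $O(N^{-2})$. In case (II) the new potential is $O(N^{-2})$, and the coupling to the oscillator is $O(N^{-1})$. This completes the proof of the result.

\section{Backgrounds without mass term}
\label{SMassless}

We now exhibit the backgrounds most similar to those of \cite{Shimada}. In this section the background and the Killing spinors are independent of $t$, with $\Theta(0)=0$ and $\eta(0)=0$. Then $M=M'$ and $\eta=\zeta$.

\subsection{General solution}

Fix a unit spinor with $\g_9\e=\e$. By subsection \ref{SSnonconst}, $\zeta$ is a polynomial on $\mathbb R^8$, vanishing to second order at the origin, with values in the seven-dimensional complement of $\e$ in $S_+$. By (\ref{zeta}) and (\ref{K3}) it satisfies
\begin{equation}
\g_i\p_i\zeta=0,\qquad M=\p_i\zeta\,(\g_i\e)^T-\g_i\e\,\p_i\zeta^T,\qquad U=\tfrac12\zeta^T\zeta+{\rm const}.
\label{general}
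\end{equation}

Conversely, take any such solution of the Dirac equation, and define $M$ and $U$ by (\ref{general}). Since $\e^T\g_l\zeta=0$,
\[
{\rm tr}(\g_{kl}M)=2\e^T\g_i\g_{kl}\p_i\zeta=2\e^T\g_{kl}\g_i\p_i\zeta=0 ,
\]
so $M$ is a three-form. Moreover $M\e=0$, $M\g_i\e=\p_i\zeta$ and $M\zeta=-\p_iU\g_i\e$. These are the Killing spinor equations. By subsection \ref{SSeom}, $\g_k\p_kM=0$, so $\Theta$ is closed and (\ref{eom}) holds. These backgrounds are therefore parametrised by the solutions of one linear equation.

An $S_+$-valued solution of degree $d$ is freely specified on a hyperplane, which gives $8\binom{d+6}6$ parameters. Its component along $\e$ is harmonic, so setting it to zero imposes at most $\binom{d+6}6+\binom{d+5}6$ conditions. Thus there are at least
\begin{equation}
7\binom{d+6}6-\binom{d+5}6
\end{equation}
parameters. This is $189$ for linear flux ($d=2$) and $560$ for quadratic flux. A superpotential of degree $d+1$ on $\mathbb C^3$ has $(d+2)(d+3)$ real parameters, namely $20$ and $30$.

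A simple example is $\zeta=\p_ih\,\g_i\g_8\e$, where $h$ is a real harmonic polynomial in $x^1,\dots,x^7$ with all terms of degree at least three. Here $M$ anticommutes with $\g_8$, so $(\g_8\e,\g_8\zeta)$ is a second Killing spinor, of opposite chirality. This is an analogue of the real superpotentials of \cite{MM}, and it falls under case (I).

\subsection{Poisson brackets, $\beta$-deformation and elliptic deformation}
\label{SSPoisson}

Suppose that there are two supersymmetries with $\g_9\e_a=\e_a$, and put $\e=\e_1+i\e_2$. Choose complex coordinates $z^I$ on $\mathbb R^8$ such that $\g_{\bar I}\e=0$. The complexified complement of $\e_1,\e_2$ in $S_+$ is spanned by the $\g_{IJ}\e$, so we can write
\[
\zeta=\tfrac12\vartheta^{IJ}\g_{IJ}\e .
\]
In the supercharge this amounts to the shift $F^{IJ}\to F^{IJ}+\vartheta^{IJ}$, where $F^{IJ}=\lb{Z^I}{Z^J}$.

The real and imaginary parts of $\zeta$ each define a background through (\ref{general}). By (\ref{holo}), $\vartheta$ must be holomorphic, and (\ref{holo}) in turn makes the two fluxes equal. Likewise, $\phi$ being affine requires $\zeta^T\zeta=0$, and this makes the two potentials equal. The Dirac equation and $\zeta^T\zeta=0$ read
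\begin{equation}
\p_I\vartheta^{IJ}=0,\qquad \varepsilon_{IJKL}\vartheta^{IJ}\vartheta^{KL}=0 .
\label{poisson}
\end{equation}
Given the first equation,
\[
\p_L\left(\vartheta^{IJ}\vartheta^{KL}+\mbox{cyclic in }IJK\right)=\vartheta^{KL}\p_L\vartheta^{IJ}+\mbox{cyclic in }IJK .
\]
Since $\vartheta(0)=0$, the second equation in (\ref{poisson}) is therefore equivalent to the Jacobi identity. We conclude that \emph{these pp-waves correspond one to one to the divergence-free polynomial holomorphic Poisson brackets on $\mathbb C^4$ which vanish to second order at the origin.}

This suggests how to avoid the oscillator. Suppose that there are holomorphic matrix polynomials $R^{IJ}(Z)$, tending to $F^{IJ}+\vartheta^{IJ}$ in the continuum limit, with
\begin{equation}
\varepsilon_{IJKL}\av{R^{IJ}R^{KL}}=0 .
\label{RR}
\end{equation}
This is the familiar condition $E\cdot J=0$ of $(0,2)$ theories \cite{Witten}. Put $\chi=\frac12(R^{IJ}-F^{IJ})\g_{IJ}\e$ in (\ref{square}). The term containing $P$ vanishes, and $\mT=0$ by holomorphy. Since $\varepsilon_{IJKL}\langle F^{IJ}F^{KL}\rangle=0$ identically, what remains is a multiple of (\ref{RR}). So $Q=Q_1+iQ_2$ is nilpotent, and $H=Q_1^2=Q_2^2$ has both dynamical supersymmetries without any extra field.

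The supersymmetric $\beta$-deformation is the case
\[
\vartheta^{IJ}=(2\pi)^2N\beta^{IJ}z^Iz^J,\qquad
R^{IJ}=-\frac i\nu\left(e^{i\pi\beta^{IJ}}Z^IZ^J-e^{-i\pi\beta^{IJ}}Z^JZ^I\right),
\]
with no sums. The divergence vanishes when $\sum_J\beta^{IJ}=0$, which is Shimada's condition for supersymmetry. The Jacobi identity holds automatically for a bracket of this form. This is why the background solves the Einstein equation without any tuning.

For a new example, label the coordinates by $0,1,2,3$, and let $(ijk)$ be a cyclic permutation of $(123)$. Sklyanin's bracket \cite{Sklyanin},
\begin{equation}
\vartheta^{0i}=a_iz^jz^k,\qquad \vartheta^{jk}=b_iz^0z^i,\qquad \sum_ia_ib_i=0,
\end{equation}
satisfies (\ref{poisson}). We take
\begin{equation}
R^{0i}=g_i\left(F^{0i}+\tfrac12a_i\{Z^j,Z^k\}\right),\qquad R^{jk}=F^{jk}+\tfrac12b_i\{Z^0,Z^i\}.
\end{equation}
With $p_i=\nu^2a_ib_i/4$ and $t_i=\langle Z^0Z^jZ^iZ^k+Z^0Z^kZ^iZ^j\rangle$, expansion gives
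\[
\nu^2\av{R^{0i}R^{jk}}=g_i\left[(1+p_i)t_k-(1-p_i)t_j\right].
\]
The sum over $i$ vanishes if $g_j(1-p_j)=g_i(1+p_i)$. These three equations are compatible when
\begin{equation}
p_1+p_2+p_3+p_1p_2p_3=0 ,
\end{equation}
which is the constraint on the parameters of the Sklyanin algebra. For large enough $N$ it is met by replacing $a_3$ with $a_3/(1+p_1p_2)$, a change of order $N^{-4}$. We can then choose $g_i=1+O(N^{-2})$.

We thus obtain an elliptic deformation of the matrix model, with the usual fields and two exact dynamical supercharges. The trace identity used here reflects the known superpotential of the Sklyanin algebra \cite{BSW}.

\section{Conclusion}
\label{SConclusion}

We have constructed a matrix regularisation of the supermembrane on every polynomial pp-wave with flat transverse space, which preserves all supersymmetries of the background at finite $N$. The only obstacle to the symmetrised trace is the quadratic form $\Delta$. Unless the dynamical supersymmetries share a chirality, this form is automatically proportional to the identity and is absorbed into the potential. The chiral cases are repaired by a singlet oscillator or by rescaling four commutators. In the latter case $\kappa$ and $\alpha\nu/2$ play the roles of $\cos\pi\beta$ and $\sin\pi\beta$ in the $*$-commutator of \cite{Shimada}.

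The supersymmetry statements are exact in the quantum theory. The continuum limit, on the other hand, is the classical one used in earlier work, and we make no claim about the quantum large $N$ limit.

We have not shown that the oscillator of case (II) is ever necessary. Removing it in general appears to be a problem of quantising a Poisson bracket by polynomial relations. For linear flux, the quantisations of quadratic brackets studied by Pym \cite{Pym} are the natural starting point. It would also be interesting to study the vacua of the elliptic model, which are finite-dimensional representations of the Sklyanin algebra, and to compare them with the toric membranes of \cite{Shimada}.

\appendix

\section{Conventions and spinor identities}
\label{ASpinor}

A $p$-form $C_p$ means a linear combination of the matrices $\g_{i_1\cdots i_p}$. It is symmetric for $p=0,1,4,5$ and antisymmetric for $p=2,3,6,7$. Every antisymmetric $16\times16$ matrix is the sum of a two-form and a three-form. We have
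\begin{equation}
\g_iC_p\g_i=(-1)^p(9-2p)\,C_p .
\label{contract}
\end{equation}

For a real unit spinor $\e$, the vector $n_i=\e^T\g_i\e$ has unit length and $\slashed n\e=\e$. This follows from the transitivity of $Spin(9)$ on unit spinors. The nine spinors $\g_i\e$ are orthonormal and span $\mathbb R\e\oplus S_-$. Hence, for any $\e$,
\begin{equation}
\g_i\e\,\e^T\g_i=\tfrac12(\e^2-\slashed n)+\e\e^T .
\label{fierz}
\end{equation}
From $\{\g_l,M\}=\frac14\Theta_{lij}\g_{ij}$, a commutator with $\g_k$ gives
\begin{equation}
\{\g_{kl},M\}+\g_kM\g_l-\g_lM\g_k=-\Theta_{kli}\g_i .
\label{Mgamma}
\end{equation}

We now prove (\ref{three}). Put $m_{kl}=\e^T\{\g_{kl},M\}\e$. By (\ref{K2}),
\[
\p_kv_l=\e^T\g_lM\g_k\e+\tfrac13\e^T\g_l\g_kM\e .
\]
The first term is antisymmetric in $k,l$, and equals $\frac12(m_{kl}+\Theta_{kli}n_i)$ by (\ref{Mgamma}). The second is $-\frac16m_{kl}$. So
\begin{equation}
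\p_kv_l=\tfrac13m_{kl}+\tfrac12\Theta_{kli}n_i ,
\label{dv}
\end{equation}
which proves the first identity.

Next let $G=\{M,\e\e^T\}$. By (\ref{K2}) and (\ref{fierz}),
\[
T-T^T=\e^2M-\tfrac12\{M,\slashed n\}+G+\tfrac13\g_iG\g_i .
\]
By (\ref{contract}), the three-form part of $G$ cancels, and its two-form part $-\frac1{32}m_{kl}\g_{kl}$ is multiplied by $\frac83$. Therefore
\[
T-T^T=\e^2M-\left(\tfrac18\Theta_{kli}n_i+\tfrac1{12}m_{kl}\right)\g_{kl}.
\]
By (\ref{dv}) this is the second identity.

Finally, for distinct $i,j,k$, (\ref{K2}) gives
\[
(da)_{ijk}=-\e^T\left(\g_kM\g_{ij}+\g_iM\g_{jk}+\g_jM\g_{ki}+M\g_{ijk}\right)\e .
\]
By linearity we may take $M=\frac14\g_{pqr}$. If $h$ of its indices belong to $\{i,j,k\}$, the bracket equals $(2h-2)M\g_{ijk}$. This vanishes for $h=1$, is antisymmetric for $h=0$ and $h=2$, and equals $-\Theta_{ijk}$ for $h=3$. This proves the third identity.

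\section{Details for the chiral case}
\label{AChiral}

Here we derive (\ref{normal}). We assume that $M'\neq0$, and that $E\subset S_+$ contains orthonormal spinors $\e_1,\e_2,\e_3$. Let $V$ be their five-dimensional complement in $S_+$. By subsection \ref{SSnonconst} and (\ref{Etilde}), the $\zeta_a$ are functions on $\mathbb R^8$ with values in $V$.

\paragraph{Quaternionic structure.}
For $w\in S_+$ define $L_w:\mathbb R^8\to S_-$ by $L_wy=\slashed yw$. These maps obey the Clifford relations
\[
L_w^TL_{w'}+L_{w'}^TL_w=2w^Tw',\qquad L_wL_{w'}^T+L_{w'}L_w^T=2w^Tw' .
\]
Write $L_a$ for $L_{\e_a}$, and put
\[
I_1=L_3^TL_2,\quad I_2=L_1^TL_3,\quad I_3=L_2^TL_1,\qquad \Gamma(w)=L_w^TL_1L_2^TL_3\quad(w\in V).
\]
The $I_a$ are orthogonal complex structures with $I_1I_2=I_3$. We identify $\mathbb R^8$ with $\mathbb H^2$ so that $I_aq=-qe_a$.

The $\Gamma(w)$ are symmetric, commute with the $I_a$, satisfy the Clifford algebra of $V$, and obey $\Gamma(w)I_a=L_w^TL_a$. Thus $\Gamma$ identifies $V$ with the five-dimensional space of traceless hermitian quaternionic $2\times2$ matrices.

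\paragraph{Linearity of the flux.}
For $w\in V$, (\ref{Etilde}) gives $\nabla(w^T\zeta_a)=-L_a^TM'w$. Hence the vector field
\[
\xi=I_a\nabla(w^T\zeta_a)=-L_3^TL_2L_1^TM'w
\]
is the same for $a=1,2,3$ (no sum). It is Hamiltonian for all three K\"ahler forms. These forms determine the metric, so $\xi$ is a Killing vector, and it vanishes at the origin. Therefore $\xi=Kq$, with $K$ an antihermitian quaternionic matrix. It follows that $M'$ is linear, and that $w^T\zeta_a=-\frac12e_a\cdot(q^\dagger Kq)$.

Let $K_1,\dots,K_5$ correspond to an orthonormal basis $w_m$ of $V$. They obey two conditions. First, the Dirac equation for $\zeta_1$ is $\sum_mL_{w_m}I_1K_m=0$. Multiplying by $L_1^T$, we obtain
\begin{equation}
\sum_m\Gamma(w_m)K_m=0 .
\label{dirac}
\end{equation}
Second, $\phi$ has no quartic part, so $\zeta^T\zeta$ is the same for all unit $\e\in E$. That is,
\begin{equation}
\Phi(q)=\sum_m\left(e\cdot q^\dagger K_mq\right)^2
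\label{iso}
\end{equation}
does not depend on the imaginary unit quaternion $e$.

\paragraph{Solution of the second condition.}
We rescale the $K_m$ by a common factor and choose coordinates so that the maximum of $\Phi$ on the unit sphere is $1$, attained at $q=(1,0)$. Write
\[
K_m=\begin{pmatrix}a_m&b_m\\-\bar b_m&c_m\end{pmatrix},\qquad
q^\dagger K_mq=a_m+2\,{\rm Im}(b_my)+\bar yc_my\quad\mbox{at }q=(1,y),
\]
with $a_m$ and $c_m$ imaginary. We expand (\ref{iso}) in $y$.

At order zero, $\sum_m(e\cdot a_m)^2=1$. After rotating the $w_m$ we have $a_m=e_m$ for $m\le3$, and $a_4=a_5=0$. The term of order one vanishes for every $e$, because we are at a maximum. This gives $b_m=0$ for $m\le3$.

At order two we use the identity $2(e\cdot p)^2=e\cdot(\bar pep)+|{\rm Im}\,p|^2-({\rm Re}\,p)^2$. It shows that $e\cdot(\bar y\,d(e)\,y)$ is independent of $e$, where
\[
d(e)=c(e)+\bar b_4eb_4+\bar b_5eb_5,\qquad c(e)=\sum_{m\le3}(e\cdot e_m)c_m .
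\]
Conjugations by unit $y$ give all rotations of $\mathbb R^3$, and rotations span all $3\times3$ matrices. So $(e\cdot g)(g'\cdot d(e))$ is constant on the unit sphere for all vectors $g,g'$. It vanishes for $e\perp g$, and hence $d=0$.

We rotate $w_4,w_5$ so that $b_4\perp b_5$ and $r=|b_4|\ge r'=|b_5|$. The linear map $c(e)=-\bar b_4eb_4-\bar b_5eb_5$ then has singular values $r^2+r'^2$, $r^2-r'^2$ and $r^2-r'^2$.

At order three, $\sum_{m=4,5}(e\cdot b_my)(e\cdot\bar yc_my)$ is independent of $e$. It vanishes, as one sees by taking $e$ orthogonal to both ${\rm Im}(b_my)$. At order four, $\sum_m(e\cdot c_m)^2$ is independent of $e$.

Suppose that $r'>0$. The choices $y=\bar b_4$ and $y=\bar b_5$ at order three give $c_5=c_4=0$. Order four then requires the three singular values to be equal, which is a contradiction. So $r'=0$. The singular values are now equal, and order four says that $(e\cdot c_4)^2+(e\cdot c_5)^2$ is constant, which forces $c_4=c_5=0$. After multiplying $y$ from the left by a unit quaternion, we have
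\[
K_m=\begin{pmatrix}e_m&0\\0&-r^2e_m\end{pmatrix}\ \ (m\le3),\qquad
K_4=\begin{pmatrix}0&r\\-r&0\end{pmatrix},\qquad K_5=0 .
\]
Since $\Phi(0,1)=r^4$, we also have $r\le1$.

\paragraph{Solution of the first condition.}
Applying (\ref{dirac}) to $q=(1,0)$ gives
\[
\Big|\sum_{m\le3}\Gamma(w_m)I_m\,q\Big|=r .
\]
The three matrices $\Gamma(w_m)I_m$ are antisymmetric, commute with each other, and square to $-1$. The eigenvalues of their sum lie in $\{\pm i,\pm3i\}$, so $r\ge1$. Hence $r=1$, and $W$ is spanned by $w_1,\dots,w_4$.

In the coordinates $u=(q_1-q_2)/\sqrt2$ and $u'=(q_1+q_2)/\sqrt2$, we find for $m\le4$
\[
K_m=\Gamma_5\Gamma_m,\qquad
\Gamma_m=\begin{pmatrix}0&e_m\\\bar e_m&0\end{pmatrix},\qquad
\Gamma_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
So $q^\dagger K_mq=2\,{\rm Im}(\bar ue_mu')$. When the common factor is restored, this is the first formula in (\ref{normal}).

Finally, write $\Gamma(w_m)=\sum_{p\le5}O_{mp}\Gamma_p$. Equation (\ref{dirac}) becomes $\sum_{m,p}O_{mp}\Gamma_p\Gamma_m=0$. Hence $O_{m5}=0$, and the remaining $4\times4$ orthogonal matrix is symmetric and traceless. It is conjugate to ${\rm diag}(1,1,-1,-1)$, which proves that the linear part of the flux is unique up to rotations and scale. Moreover, the spinors $w'_m$ defined by $\Gamma(w'_m)=\Gamma_m$, $m\le4$, form another orthonormal basis of $W$. For them
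\[
w_m'^T\sF\e_a=\tfrac12F_{ij}(\Gamma_mI_a)_{ij},\qquad
q\cdot(\Gamma_mI_a\tilde q)=e_a\cdot(\bar u\,e_m\tilde u')-e_a\cdot(\bar{\tilde u}\,e_mu'),
\]
which is the second formula in (\ref{normal}).

\end{document}
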